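\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A causal cosmic scenario from inflation to late time acceleration: The dark energy scale as a frozen remnant of particle creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmologies that join inflation to late time acceleration by isentropic particle creation usually prescribe the creation rate as a function of the Hubble parameter, with the present acceleration scale as an input. Here the whole history is derived from one covariant relaxation law with two high energy constants, a time $\tau_0$ and a density $E_*$. The law is symmetric hyperbolic and causal in the nonlinear regime, obeys the second law exactly, and is an untruncated Israel--Stewart equation with state dependent coefficients. For radiation in a flat FRW model it is solved by Bessel functions of imaginary order $i\nu$, where $\nu=2\tau_0\sqrt{\kappa E_*}$. For a class of fluids that includes a mixture of radiation and dust, and for small $\nu$, we prove that every expanding solution with a large initial creation pressure inflates, exits once, and later accelerates again for ever. The creation pressure freezes at a value equivalent to a cosmological constant $\Lambda\simeq\tau_0^{-2}\exp(-\pi/\nu-2\gamma_E)$, with an explicit error bound and an exponentially weak dependence on the initial state. The observed value follows from $\tau_0^{-1}\sim10^{11}$~GeV and $\nu\simeq1/77$. The same expression is a lower bound, without any symmetry, on flow lines that expand at least at the Friedmann rate.
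\end{abstract}

\maketitle

\section{INTRODUCTION}

An expanding universe creates particles \cite{Parker}, and in a fluid description this appears as a negative pressure \cite{Prigogine,Calvao}. Zimdahl \cite{Zimdahl} treated this pressure as a dynamical variable of the second order thermodynamics of Israel and Stewart \cite{IS}. Chakraborty and Saha \cite{CS} extended the picture to a history running from inflation to late time acceleration. They left the transport equation unsolved, and instead joined three creation rates, $\Gamma\propto H^2$, $H$ and $1/H$, at chosen instants.

Other complete scenarios have been built from prescribed rates, in several cases from a single smooth function $\Gamma(H)$ \cite{LBC,LGPB,CPS,Nunes}. Prescribed rates also underlie recent comparisons with data \cite{Schiavone}, and running vacuum models \cite{RVM} are closely related. Two problems remain in these constructions. The rate is not obtained from a causal evolution equation. Also, the final Hubble rate is set by an independent small constant, such as $\alpha^2/\mu^2$ in the law $\Gamma=-\mu^2+3H+\alpha^2/H$ of Ref.~\cite{CPS}.

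We address both problems with a single relaxation law. Its main consequence is the formula
\begin{equation}\label{gap0}
\Lambda\simeq\frac{1}{\tau_0^{2}}\exp\left(-\frac{\pi}{\nu}-2\gamma_E\right)
\end{equation}
for the effective cosmological constant left after inflation. Here $\tau_0$ is the relaxation time at high density, $\nu$ is a dimensionless parameter of the law and $\gamma_E$ is Euler's constant.

Several ingredients are known. The nonlinear causality condition for bulk viscosity is due to Bemfica, Disconzi and Noronha \cite{BDN}. Causal bulk viscous models with an exact entropy were constructed by Gavassino and collaborators \cite{Gav}, whose approach we follow for the entropy. The closest cosmological work is Ref.~\cite{causaltau}. It fixes the relaxation time of a viscous fluid by the nonlinear causality condition, and finds exact solutions, a line of unstable early fixed points and a late attractor. For radiation our law can be read as vacuum decay, and its limit $E_*=0$ is the exponential decay considered by Berera \cite{Berera}. Vacuum interactions that vanish with the matter density are studied in Ref.~\cite{BMW}. A small residual vacuum energy has also been obtained from an exponential coupling to an inflaton \cite{GL} and from weak dissipation \cite{PPR}. To our knowledge, the particular law used here, its exact solution and Eq.~(\ref{gap0}) are new.

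Section II shows what causality demands of a de Sitter phase. Section III introduces the law and proves its causality and the second law. The flat FRW equations are integrated in Sec.~IV, and the main result is stated and proved in Sec.~V. Section VI gives a bound that needs no symmetry. Section VII summarizes the results and their limitations.

\section{PARTICLE CREATION AND NONLINEAR CAUSALITY}

Consider a fluid with energy density $\rho$, equilibrium pressure $p$ and creation pressure $\Pi$. We write
\begin{equation}
T_{\mu\nu}=Eu_\mu u_\nu+Pg_{\mu\nu},\qquad P=p+\Pi,\qquad h=\rho+p,\qquad E=h+\Pi .
\end{equation}
With $\theta={u^\mu}_{;\mu}$ and a dot for the derivative along $u^\mu$, the balance laws are
\begin{equation}\label{bal}
\dot\rho=-\theta E,\qquad E\dot u^\mu=-(g^{\mu\nu}+u^\mu u^\nu)P_{,\nu},\qquad \dot n+\theta n=n\Gamma .
\end{equation}
The entropy per particle $s>0$ is taken to be constant. Then $p$, $n$ and the temperature $T$ are functions of $\rho$, and the Gibbs relation $dn/n=d\rho/h$ gives
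\begin{equation}\label{Gam}
\Gamma=-\frac{\Pi}{h}\,\theta .
\end{equation}

Throughout, $p(\rho)$ is smooth for $\rho>0$, tends to zero with $\rho$, and satisfies
\begin{equation}\label{eos}
0<p'\le\frac13,\qquad 1-3p'\le\left(\frac{\rho_e}{\rho}\right)^{1/4}
\end{equation}
for a constant $\rho_e\ge0$. Integration gives $0\le\rho-3p\le\frac43\rho_e^{1/4}\rho^{3/4}$.

Pure radiation has $\rho_e=0$. The main example is the mixture $\rho=\rho_m+\rho_r$, $p=\rho_r/3$, with $\rho_m\propto n$ and $\rho_r\propto n^{4/3}$. If $\rho_e$ is the value at which $\rho_m=\rho_r$, then $\rho_m=\rho_e^{1/4}\rho_r^{3/4}$ and $1-3p'=\rho_m/h$, so that (\ref{eos}) holds.

The second order theory postulates
\begin{equation}\label{ISent}
S^\alpha=\left(ns-\frac{\hat\tau\Pi^2}{2\hat\zeta T}\right)u^\alpha,\qquad
{S^\alpha}_{;\alpha}=\frac{\Pi^2}{\hat\zeta T},
\end{equation}
with positive coefficients $\hat\tau$ and $\hat\zeta$. In terms of the chemical potential $\mu=h/n-Ts$, Eq.~(\ref{Gam}) reads $Tns\Gamma=-\Pi\theta-\mu n\Gamma$. Hence (\ref{ISent}) is equivalent to the full transport equation, Eq.~(34) of Ref.~\cite{CS},
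\begin{equation}\label{full}
\Pi^2+\hat\tau\Pi\dot\Pi+\frac12\hat\zeta\Pi^2T\left(\frac{\hat\tau}{\hat\zeta T}u^\alpha\right)_{;\alpha}+\hat\zeta\Pi\theta=-\hat\zeta\mu n\Gamma .
\end{equation}

We first explain why a prescribed $\Gamma(H)$ does not give a causal description. If $H$ is read covariantly as $\theta/3$, the pressure responds instantly to the expansion, as in a first order theory. If $H$ is read as $\sqrt{\kappa\rho/3}$, where $\kappa$ is Einstein's constant, then $P$ is a function of $\rho$. With $\epsilon=-\dot H/H^2$, the flat Friedmann equations give $P=(2\epsilon/3-1)\rho$ and
\begin{equation}
\frac{dP}{d\rho}=-1+\frac23\epsilon-\frac13\frac{d\ln\epsilon}{d\ln a}.
\end{equation}
At the end of inflation $\epsilon$ rises through $1$, so $dP/d\rho\le-1/3$ and the fluid equations are not hyperbolic.

Next consider any transport law of the form
\begin{equation}
\dot\Pi=-\frac{\Pi}{\tau}-X\theta ,
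\end{equation}
where $1/\tau$ and $X$ are continuous functions of $\rho$ and $\Pi$. This includes Eq.~(\ref{full}) when its coefficients depend only on $\rho$. Since $\dot P=-(p'E+X)\theta-\Pi/\tau$, sound travels with the speed given by \cite{BDN}
\begin{equation}
v^2=p'+\frac{X}{E}.
\end{equation}
The condition $0\le v^2\le1$ implies $|X|\le E$ for $E>0$.

A de Sitter state has $E=0$ and $\Pi=-h\neq0$. If it is a limit of causal states, then $X=0$ there, and it is stationary only if $1/\tau=0$. The de Sitter solution with finite $\tau H$ in Refs.~\cite{Zimdahl,CS} is therefore not such a limit. It was tested only against the causality bound linearized about equilibrium, in which $h$ stands in place of $E$.

\section{A CAUSAL RELAXATION LAW: HYPERBOLICITY AND ENTROPY PRODUCTION}

The preceding argument requires the relaxation to stop at a de Sitter state. We take a rate that vanishes linearly with $E$ and saturates at high density:
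\begin{equation}\label{law}
\tau\dot\Pi+\Pi=0,\qquad \tau=\tau_0\left(1+\frac{E_*}{E}\right),
\end{equation}
where $\tau_0$ and $E_*$ are positive constants. This is the form of Lindemann's rate for a decay activated by collisions \cite{Lindemann}, with $E$ in the role of the density of collision partners. We put $B=-\Pi$ and work in the state space $B>0$, $E>0$.

The state space is preserved. Indeed, Eqs.~(\ref{bal}) and (\ref{law}) give
\begin{equation}
\dot B=-\frac{E}{\tau_0(E+E_*)}B,\qquad
\dot E=\left[\frac{B}{\tau_0(E+E_*)}-(1+p')\theta\right]E .
\end{equation}
Thus neither $B$ nor $E$ reaches zero along a flow line of a continuously differentiable solution. By Eq.~(\ref{Gam}), $0<\Gamma<\theta$ wherever the fluid expands.

To check causality, use $(P,u^\mu,B)$ as unknowns, which is possible because $p'>0$. The fluid equations become
\begin{equation}
\frac{\dot P}{p'E}+\theta=\frac{B}{p'E\tau},\qquad
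E\dot u^\mu+(g^{\mu\nu}+u^\mu u^\nu)P_{,\nu}=0,\qquad
\dot B=-\frac B\tau .
\end{equation}
The right hand sides contain no derivatives. For a covector $\xi$ and variations with $u\cdot\delta u=0$, the principal symbol is the symmetric form
\begin{equation}
(u\cdot\xi)\left[\frac{\delta P^2}{p'E}+E\,\delta u^2+\delta B^2\right]+2\,\delta P\,(\delta u\cdot\xi).
\end{equation}
It is definite when $(u\cdot\xi)^2>p'(g^{\mu\nu}+u^\mu u^\nu)\xi_\mu\xi_\nu$, and this holds for every timelike or null $\xi$. The system is therefore symmetric hyperbolic and causal on the whole state space. Its signal speeds are $0$ and $\sqrt{p'}\le1/\sqrt3$.

For the entropy we define $S^\alpha=\sigma u^\alpha$, where
\begin{equation}
\sigma=ns\,\exp\left[-\int_\rho^\infty\left(\frac{1}{h(\varrho)-B}-\frac1{h(\varrho)}\right)d\varrho\right].
\end{equation}
The integral converges because $h(\varrho)\ge\varrho$. Clearly $0<\sigma<ns$, and $\sigma\to ns$ as $B\to0$. Differentiation gives
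\begin{equation}
\frac{\partial\ln\sigma}{\partial\rho}=\frac1E,\qquad
\frac{\partial\ln\sigma}{\partial B}=-J,\qquad
J=\int_\rho^\infty\frac{d\varrho}{(h(\varrho)-B)^2}>0 .
\end{equation}
The terms in $\theta$ cancel in $\dot\sigma+\theta\sigma$, and we obtain
\begin{equation}
{S^\alpha}_{;\alpha}=\frac{\sigma BJ}{\tau}>0 .
\end{equation}
So the second law holds exactly, in expansion as well as in contraction.

Finally, introduce the positive state functions
\begin{equation}
\hat\zeta=\frac{\tau B}{T\sigma J},\qquad \hat\tau=\frac{2\hat\zeta T(ns-\sigma)}{B^2}.
\end{equation}
With these, both relations (\ref{ISent}) hold identically. Every solution of (\ref{law}) therefore solves the full equation (\ref{full}). The coefficients depend on $\Pi$ as well as on $\rho$, and $\hat\zeta$ vanishes at equilibrium. In this model the creation pressure is inherited from the initial non-equilibrium state and is not regenerated by the expansion.

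\section{PARTICLE CREATION IN THE FRW UNIVERSE: EXACT SOLUTION AND FIRST INTEGRAL}

In a flat FRW model, $3H^2=\kappa\rho$ and $\dot H=-\kappa E/2$. For $H>0$ we introduce the dimensionless quantities
\begin{equation}
z=4\tau_0H,\qquad x=2\tau_0\sqrt{\kappa B},\qquad \nu=2\tau_0\sqrt{\kappa E_*},
\end{equation}
together with
\begin{equation}
f(z)=4\kappa\tau_0^2h,\qquad y=4\kappa\tau_0^2E=f(z)-x^2,\qquad \Delta=z^2-f(z).
\end{equation}
Thus $z$ measures the expansion rate, $x$ the creation pressure, and $\Delta$ the departure from the radiation equation of state. We have
\begin{equation}\label{fprop}
f=\frac34z^2\left(1+\frac p\rho\right),\qquad \frac34z^2\le f\le z^2,\qquad f'=\frac32z(1+p')\le2z .
\end{equation}
Put $z_e=4\tau_0\sqrt{\kappa\rho_e/3}$. The integrated form of (\ref{eos}) and the inequality $z^{3/2}\nu^{1/2}\le z^2+\nu^2$ give
\begin{equation}\label{Del}
0\le\Delta\le\frac13z_e^{1/2}z^{3/2}\le\eta\,(z^2+\nu^2),\qquad \eta=\frac13\sqrt{\frac{z_e}{\nu}} .
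\end{equation}

The evolution equations are
\begin{equation}\label{sys}
\dot z=-\frac{y}{2\tau_0},\qquad \dot x=-\frac{x}{2\tau_0}\,\frac{y}{y+\nu^2}.
\end{equation}
Both variables decrease with time, and $z>x$ because $y>0$. With $D=x\,d/dx$, division gives
\begin{equation}\label{ric}
Dz=y+\nu^2=z^2-x^2+\nu^2-\Delta .
\end{equation}
Once $z(x)$ is known, time and scale factor follow from
\begin{equation}\label{quad}
dt=-2\tau_0\left(1+\frac{\nu^2}{y}\right)\frac{dx}{x},\qquad
d\ln a=-\frac z2\left(1+\frac{\nu^2}{y}\right)\frac{dx}{x}.
\end{equation}

\subsection*{Case I: Radiation}

For $\Delta=0$, Eq.~(\ref{ric}) is a Riccati equation. The substitution $z=-D\psi/\psi$ turns it into the modified Bessel equation $D^2\psi=(x^2-\nu^2)\psi$. The general solution is
\begin{equation}\label{exact}
H=-\frac{x}{4\tau_0}\frac{d}{dx}\ln\left|c_1K_{i\nu}(x)+c_2\,{\rm Re}\,I_{i\nu}(x)\right|,\qquad
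\Gamma=3H\,\frac{x^2}{z^2}.
\end{equation}
The solution with $c_2=0$ has $z=x+\frac12+O(1/x)$ and $\epsilon\simeq2/x$ at large $x$, so it describes inflation.

\subsection*{Case II: General equation of state}

We now construct a quantity that is conserved for radiation and whose variation is small under (\ref{eos}). From here on $\nu\le1/20$. Let
\begin{equation}
F(x)=(i\nu)!\,I_{i\nu}(x)=\left(\frac x2\right)^{i\nu}\left[1+O(x^2)\right],\qquad G=|F|^2,\qquad \Theta=\arg F,
\end{equation}
where $(i\nu)!$ is Euler's gamma function at $1+i\nu$. The branch of $\Theta$ is fixed by $\Theta-\nu\ln(x/2)\to0$ as $x\to0$. The Wronskian ${\rm Im}(\bar F\,DF)$ is constant and equals $\nu$, so $D\Theta=\nu/G$.

The product formula for Bessel functions (Ref.~\cite{DLMF}, Eq.~10.31.3) gives
\begin{equation}
G=\sum_{k=0}^\infty\binom{2k}{k}\frac{(x/2)^{2k}}{\prod_{j=1}^k(j^2+\nu^2)} .
\end{equation}
Hence $G\ge1$ and $DG\ge0$. Each coefficient lies between that of $I_0^2$ and $\pi\nu/\sinh\pi\nu$ times that of $I_0^2$. For $x\le1$ we use $I_0(1)^2<1.61$ and $I_0(1)I_1(1)<1$. For $x\ge1$ we use
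\[
I_0(x)=\frac1\pi\int_0^\pi e^{x\cos\phi}d\phi\ge\frac{e^x}{\pi}\int_0^\pi e^{-x\phi^2/2}d\phi\ge0.99\,\frac{e^x}{\sqrt{2\pi x}} .
\]
The resulting bounds are
\begin{equation}\label{Gb}
G\le1+0.61x^2,\quad \tfrac12DG\le x^2\quad(x\le1);\qquad\quad \frac1G\le7xe^{-2x}\quad(x\ge1).
\end{equation}

Since $I_{i\nu}(x)\sim e^x/\sqrt{2\pi x}$ at large $x$, the limit $\Theta(\infty)$ equals $\arg(i\nu)!$ modulo $2\pi$. It is continuous in $\nu$ and vanishes at $\nu=0$. Therefore $\Theta(\infty)=\nu\vartheta$, where
\begin{equation}
\vartheta=\frac{\arg(i\nu)!}{\nu}=-\gamma_E+O(\nu^2),\qquad -0.578<\vartheta<-0.576 .
\end{equation}
Integration of $D\Theta=\nu/G$ now yields
\begin{equation}\label{U}
U(x)\equiv\int_x^\infty\frac{d\xi}{\xi G(\xi)}=\vartheta-\ln\frac x2+r(x),\qquad
r(x)=\int_0^x\left(1-\frac1{G(\xi)}\right)\frac{d\xi}{\xi}\ge0 .
\end{equation}
By (\ref{Gb}), $r\le x^2$ for $x\le1$, and $U\le\frac72e^{-2x}$ for $x\ge1$.

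Along a solution of (\ref{ric}), put $M=zF+DF=F\,[z+DG/(2G)+i\nu/G]$. Its argument is $\Theta+\varphi$, where
\begin{equation}
\varphi=\arctan\frac{\nu}{Gz+\frac12DG}\in\left(0,\frac\pi2\right).
\end{equation}
The required quantity is
\begin{equation}\label{I}
{\cal I}=\frac{\arg M-\Theta(\infty)}{\nu}=\frac{\varphi}{\nu}-U(x).
\end{equation}
Equation (\ref{ric}) and the Bessel equation give $DM=zM-\Delta F$. Since ${\rm Im}(F\bar M)=-\nu$, it follows that
\begin{equation}\label{DI}
D{\cal I}=\frac{\Delta}{|M|^2},\qquad |M|^2=\frac{(Gz+\frac12DG)^2+\nu^2}{G}.
\end{equation}

For $x\ge1$ we have $z>1>\nu$ and $|M|^2\ge Gz^2$. For $x\le1$ we have $|M|^2\ge(z^2+\nu^2)/G$ and $G^2<3$. In both ranges $|M|^2\ge G(z^2+\nu^2)/3$, so (\ref{Del}) gives
\begin{equation}\label{drift}
0\le D{\cal I}\le\frac{3\eta}{G}.
\end{equation}
Finally, Eqs.~(\ref{U}) and (\ref{I}) combine into an exact relation that holds at all times:
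\begin{equation}\label{master}
\ln\frac{x}{x_*}={\cal I}+r(x)+\frac1\nu\arctan\frac{Gz+\frac12DG}{\nu},\qquad
x_*=2\exp\left(\vartheta-\frac{\pi}{2\nu}\right).
\end{equation}

\section{THE COMPLETE COSMIC EVOLUTION}

The subscripts $i$ and $f$ denote initial values and limits as $t\to\infty$. The deceleration parameter is $q=\epsilon-1$.

\medskip
\noindent{\bf Main result.} {\it Let the fluid obey (\ref{eos}) and (\ref{law}). Take any flat FRW initial state with $H_i>0$ and $E_i>0$, and suppose that}
\begin{equation}\label{hyp}
\nu\le\frac1{20},\qquad z_e\le\nu^6,\qquad x_i\ge6 .
\end{equation}
{\it Define}
\begin{equation}\label{Lam}
\Lambda_*=\frac{1}{\tau_0^2}\exp\left(2\vartheta-\frac\pi\nu\right),\qquad
\delta=7e^{-2x_i}+2\sqrt{\frac{z_e}{\nu^3}} .
\end{equation}
{\it Then the following statements hold.}

\noindent(a) {\it The solution exists for all later times and tends to a de Sitter state, with $H_f>0$ and $\rho_f+p(\rho_f)=B_f$.}

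\noindent(b) {\it The frozen creation pressure satisfies}
\begin{equation}\label{gap}
\left|\ln\frac{\kappa B_f}{\Lambda_*}\right|\le2\delta+2e^{-1/\nu}.
\end{equation}

\noindent(c) {\it At all times, $1\le B/B_f\le\exp(8\tau_0H/\nu^2)$.}

\noindent(d) {\it Acceleration has set in by the time $x=x_i-3$ and lasts for more than $(x_i-5)/2$ e-folds. From its onset, $q$ changes sign exactly twice.}
\medskip

No upper bound on $H_i$ is assumed, so the initial state may be dominated by radiation or may already be inflating.

\subsection*{Proof of (a) and (c)}

Equation (\ref{ric}) gives $dz/d\ln x\ge\nu^2$, so $\ln x\ge\ln x_i-z_i/\nu^2$. As $x<z\le z_i$, the orbit stays in a compact subset of the quadrant $x,z>0$, on which (\ref{sys}) is smooth. It therefore exists for all later times. Being monotone, it converges to a fixed point, where $y=0$. This proves (a). The same inequality gives $0\le\ln(x/x_f)\le z/\nu^2$, which is (c).

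\subsection*{Proof of (b)}

Initially $\varphi/\nu\le1/(Gz)\le7e^{-2x_i}$ and $U\le\frac72e^{-2x_i}$, so $|{\cal I}_i|\le7e^{-2x_i}$. Integrating (\ref{drift}), we find
\begin{equation}\label{Ib}
{\cal I}_i-3\eta U(x)\le{\cal I}\le{\cal I}_i .
\end{equation}
Hence $U=\varphi/\nu-{\cal I}\le\pi/(2\nu)+|{\cal I}_i|+3\eta U$. Because $3\eta\le\nu^{5/2}$, this implies $U\le2/\nu$. Substitution in (\ref{Ib}) gives, at all times,
\begin{equation}\label{Idelta}
|{\cal I}|\le7e^{-2x_i}+\frac{6\eta}{\nu}=\delta<0.023 .
\end{equation}

Equation (\ref{ric}) is regular at $x_f$, where $y$ vanishes, and $y>0$ for $x>x_f$. Thus $Dy=f'\nu^2-2x_f^2\ge0$ at that point. With $x_f^2=f(z_f)$ and (\ref{fprop}), we get $\frac34z_f^2\le x_f^2\le z_f\nu^2$. Therefore
\[
x_f\le z_f\le\tfrac43\nu^2\le\tfrac1{300}.
\]
By (\ref{Gb}), $Gz+\frac12DG\le1.01z_f$ at the end point. Then (\ref{master}) yields
\begin{equation}\label{boot}
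-\delta\le\ln\frac{x_f}{x_*}\le\delta+1.02\,\frac{z_f}{\nu^2}.
\end{equation}
The right hand side is less than $1.4$. Since $z_f\le2x_f/\sqrt3$ and $x_*<1.125\,e^{-\pi/(2\nu)}$, we obtain the much stronger bound
\begin{equation}\label{zf}
x_f\le z_f\le6\,e^{-\pi/(2\nu)} .
\end{equation}
For $\nu\le1/20$, this makes the last term of (\ref{boot}) smaller than $e^{-1/\nu}$. As $\kappa B_f/\Lambda_*=(x_f/x_*)^2$, Eq.~(\ref{gap}) follows.

\subsection*{Proof of (d)}

The function $Q=z^2q=2y-z^2$ has the sign of $q$. Wherever $Q\ge0$, we have $x^2\le z^2-y\le z^2/2$. The proof has five steps.

{\it Direction of the crossings.} At a zero of $Q$ we have $y=z^2/2$ and $4x^2=z^2(1+3p/\rho)$. Equations (\ref{fprop}) and (\ref{ric}) then give
\begin{equation}
DQ=z^2(1+3p')\left(\frac z2+\frac{\nu^2}{z}-\chi\right),\qquad \chi=\frac{1+3p/\rho}{1+3p'} .
\end{equation}
In all cases $\chi<2$. For $z\ge\nu^2/2$ we have $(\rho_e/\rho)^{1/4}=(z_e/z)^{1/2}\le\sqrt2\,\nu^2$, and (\ref{eos}) gives $|\chi-1|<0.003$. Since $x$ decreases with time, we conclude:

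\noindent$\bullet$ For $z\ge2.01$ and for $z\le0.9\nu^2$, every zero of $Q$ is a passage from deceleration to acceleration.

\noindent$\bullet$ For $1.1\nu^2\le z\le1.98$, every zero of $Q$ is a passage from acceleration to deceleration.

{\it Onset of inflation.} Suppose that $Q\ge0$ throughout $x_i-3\le x\le x_i$. Then $z\ge3\sqrt2$ there, and
\[
\frac{d}{dx}\left(\frac xz\right)=\frac1z-\frac{y+\nu^2}{z^2}\le\frac1{3\sqrt2}-\frac12<-\frac14 .
\]
The ratio $x/z$ would change by more than $3/4$, although it lies in $(0,1/\sqrt2\,]$. Hence $Q<0$ somewhere in this interval. By the first step, $Q$ then stays negative until $z=2.01$.

{\it The range $1.98\le z\le2.01$.} At $x=3$ we have $Q<0$, that is, $z^2<18+2\Delta$. With (\ref{Del}) this gives $z<4.25$. From then on $\Delta\le\nu^3z^{3/2}/3<\nu^2$. The positive difference $b=z-x$ therefore obeys
\[
\frac{db}{dx}\ge\frac{z^2-x^2}{x}-1\ge2b-1 ,
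\]
so that $b\le\frac12+\frac34e^{-2(3-x)}$ for $x\le3$. A point of this range with $Q\ge0$ would have $x<1.43$ and $b\ge(1-1/\sqrt2)z>0.57$. The bound just found gives $b<0.54$ there, a contradiction. Thus $Q<0$ in the whole range.

{\it The range $0.9\nu^2\le z\le1.1\nu^2$.} By (\ref{zf}) the orbit passes through all of this range. There, (c) and (\ref{zf}) give $x\le e^{1.1}x_f<z/2$. Hence $Q\ge z^2/2-2x^2>0$.

{\it Counting.} The preceding steps show that $Q$ has exactly one zero in $1.1\nu^2<z<1.98$. Since $Q\to-z_f^2<0$, it has exactly one more, at some $z<0.9\nu^2$. Inflation ends at a value $x\le z/\sqrt2<1.41$. Equation (\ref{quad}) gives $|d\ln a/dx|\ge1/2$, so inflation lasts at least $(x_i-3-1.41)/2$ e-folds. This completes the proof.

\subsection*{The three phases}

\noindent{\bf Phase I: Inflation.} Every initial state with $x_i\ge125$ gives more than 60 e-folds. For comparison, with the law $\Gamma\propto H^2$ the departure of radiation from the de Sitter state grows as $a^2$, so 60 e-folds need an initial departure of order $e^{-120}$.

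Histories with an exact de Sitter beginning are also included. Choose any $x_I>6$ and let $f(z_I)=x_I^2$. At this point $Dy=f'\nu^2-2x_I^2<0$. The solution of (\ref{ric}) through it therefore has $y>0$ just below $x_I$, with a simple zero at $x_I$. By (\ref{quad}), that zero lies at $t=-\infty$. The solution exists for all real $t$, has bounded $H$, and joins two de Sitter states with exactly two sign changes of $q$.

\medskip
\noindent{\bf Phase II: Radiation and matter.} The origin of the exponential in (\ref{Lam}) can be seen after the exit. When $x\ll z$, Eq.~(\ref{ric}) is close to $Dz=z^2+\nu^2$, whose solution is $\ln x=\nu^{-1}\arctan(z/\nu)+{\rm const}$. As $z$ falls from order one to zero, $\ln x$ drops by about $\pi/(2\nu)$ and no further. The same slow passage underlies Miransky scaling in field theory \cite{KLSS}.

By (c), the creation pressure is frozen once $H\ll\nu^2/\tau_0$. For the mixture of Sec.~II,
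\begin{equation}
q=\frac12+\frac{\rho_r-3B}{2\rho}.
\end{equation}
If $B_f\ll\rho_e$, the frozen regime contains a radiation era with $q\simeq1$ for $\rho\gg\rho_e$. It is followed by a matter era with $q\simeq1/2$ for $B_f\ll\rho\ll\rho_e$.

\medskip
\noindent{\bf Phase III: Late time acceleration.} When $p$ is negligible, $\dot\rho=-3H(\rho-B_f)$, and so
\begin{equation}
3H^2=\kappa B_f+\frac{{\rm const}}{a^3},\qquad \Gamma=\frac{\kappa B_f}{H}.
\end{equation}
This is the $\Lambda$CDM expansion with $\Lambda=\kappa B_f$, and (\ref{gap}) is the precise form of Eq.~(\ref{gap0}). The law $\Gamma\propto1/H$ assumed in Refs.~\cite{CS,LJO} is thus derived, together with its coefficient.

\medskip
As an illustration, take $\Lambda\simeq2.9\times10^{-122}$ in Planck units ($\kappa=8\pi$). Choose $\tau_0^{-1}=10^{-8}$, which is about $1.2\times10^{11}$~GeV. Then (\ref{Lam}) gives
\begin{equation}
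\frac\pi\nu\simeq242,\qquad \nu\simeq\frac1{77},\qquad E_*^{1/4}\simeq4\times10^{13}\ {\rm GeV}.
\end{equation}
The usual density of matter--radiation equality corresponds to $z_e\sim10^{-47}$, so (\ref{hyp}) is amply satisfied. All initial states with $x_i\ge125$ then lead to the same $\Lambda$ to better than one part in $10^{19}$. By (c), the relative change of the creation pressure after $H=1\,{\rm s}^{-1}$ is less than $10^{-30}$.

\section{BEYOND THE FRW MODEL: A LOWER BOUND ON THE REMNANT}

Consider a continuously differentiable solution of (\ref{bal}) and (\ref{law}) in an arbitrary spacetime. Choose a flow line along which, from some initial proper time onwards,
\begin{equation}\label{m}
m\equiv\frac{\theta}{\sqrt{3\kappa\rho}}\ge1 .
\end{equation}
By the Hamiltonian constraint, this holds for any expanding flow orthogonal to hypersurfaces of non-positive scalar curvature. Open FRW models and non-tilted Bianchi models of types I--VIII are examples.

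Define $z=4\tau_0\sqrt{\kappa\rho/3}$ along the line, and assume (\ref{hyp}). The only change in (\ref{sys}) is that $\dot z=-my/(2\tau_0)$. Consequently $\Delta$ is replaced, in (\ref{ric}) and (\ref{DI}), by
\[
\Delta-(m-1)(y+\nu^2)\le\Delta .
\]
The upper bound in (\ref{drift}) survives, and with it the left inequality in (\ref{Ib}). As before, this gives $U\le2/\nu$ and ${\cal I}\ge-\delta$. The last two terms of (\ref{master}) are non-negative, so at all later times
\begin{equation}\label{lower}
\kappa|\Pi|\ge\Lambda_*e^{-2\delta}.
\end{equation}

If the flow line is future complete, $x$ and $z$ converge to positive limits and $\int y\,dt\le2\tau_0z_i$. Hence $y\to0$ and $P/\rho\to-1$. Under (\ref{m}), then, shear and curvature cannot remove the remnant. The bound (\ref{lower}) is sharp up to the small error in (\ref{gap}), since the flat FRW solutions attain it to that accuracy.

\section{SUMMARY OF THE RESULTS}

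A single relaxation law for the creation pressure produces inflation, a unique exit, the radiation and matter eras, and a final de Sitter phase. The law is causal and symmetric hyperbolic throughout its state space. It has an exact entropy and satisfies the full second order transport equation with explicit coefficients. For radiation its general FRW solution is (\ref{exact}), and for the wider class (\ref{eos}) the evolution is controlled by the first integral (\ref{I}).

The principal gain over scenarios with a prescribed creation rate is that the late time scale is calculated. Causality requires the relaxation to stop at a de Sitter state, and with the law (\ref{law}) it stops before the creation pressure is exhausted. The remnant is (\ref{Lam}). It is exponentially small, almost independent of the initial state, and determined by two high energy constants.

The law itself is phenomenological, and $\nu$ is fitted rather than predicted. The model accounts for the hierarchy between the two accelerated phases, but it assumes that there is no bare cosmological constant and no linear bulk viscosity. As in Ref.~\cite{CS}, there is one fluid, so late creation affects all its components. A comparison with the microwave background temperature or the baryon abundance would need a version with several fluids. We have not computed the primordial spectrum. Nor do we claim long time stability against inhomogeneous perturbations, which is a delicate question because a gradient of the frozen pressure acts on a fluid whose inertia $E$ tends to zero.

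\end{document}
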